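\documentclass[final,3p,times,12pt]{elsarticle}

\usepackage[centertags]{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{Spectral Radius of Nearly Complete Bipartite Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $k,p,q$ be integers with $0<k<p\leq q$. Liu and Weng proved that, among all ways of removing $k$ edges from $K_{p,q}$, removing them at a single vertex of the part of order $q$ leaves the largest spectral radius. We give a short proof of this theorem, which also shows that the extremal graph is unique. It rests on one identity and one lower bound for the entries of a Perron vector, and it uses no degree sequence bounds, edge shifting or calculus. Independently, we give a short proof of the degree sequence bounds of Liu and Weng, including their equality cases.
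\end{abstract}

\end{frontmatter}

\section{Introduction}\label{s1}

Let $G$ be a finite simple graph with adjacency matrix $A$. We write $\rho(G)$ for the largest eigenvalue of $A$, called the \emph{spectral radius} of $G$.

\medskip

Brualdi and Hoffman \cite{bh} conjectured which graph maximizes $\rho(G)$ when the number of edges is prescribed, and Rowlinson \cite{r} confirmed their conjecture. Bhattacharya, Friedland and Peled \cite{bfp} took up the corresponding question for bipartite graphs whose parts have bounded orders. The answer they proposed, for graphs that are not complete bipartite, fails in general \cite{clw}, but it is correct when few edges of $K_{p,q}$ are absent.

\medskip

To be precise, let $p\leq q$, and let $\mathcal{K}(p,q,e)$ be the set of spanning subgraphs of $K_{p,q}$ with $e$ edges. For $0<pq-e<p$, let $K_{p,q}^{\{e\}}$ be the member of $\mathcal{K}(p,q,e)$ in which the $pq-e$ absent edges share an endpoint in the part of order $q$. Chen, Fu, Kim, Stehr and Watts \cite{cfksw} settled the case $e=pq-2$ and posed the following.

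\begin{conj}\label{conj}
If $p\leq q$ and $0<pq-e<p$, then every $G\in\mathcal{K}(p,q,e)$ satisfies
$$\rho(G)\leq\rho\bigl(K_{p,q}^{\{e\}}\bigr).$$
\end{conj}

Das, Cangul, Maden and Cevik \cite{dcmc} verified Conjecture~\ref{conj} under an extra condition on the minimum degree. Liu and Weng \cite{lw} proved it in full, and theirs is the only complete proof we know. They first bound $\rho(G)$ in terms of the two degree sequences, by conjugating $A^2$ with a carefully chosen diagonal matrix. They then maximize one of these bounds over the two minimum degrees, using a partial derivative and a concavity estimate. Our proof needs neither stage. We bound $\rho(G)^2(e-\rho(G)^2)$ from below by a sum over the absent edges, and the smallest value of this sum is found in one line.

\medskip

Section~\ref{sp} fixes the notation. The lower bound is Theorem~\ref{thm_key} in Section~\ref{s_bound}. In Section~\ref{s_conj} we deduce Conjecture~\ref{conj}, together with the uniqueness of the extremal graph. Section~\ref{s_deg}, on which nothing else depends, gives a short proof of the degree sequence bounds of \cite{lw}. We close with a remark in Section~\ref{s_end}.

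\section{Preliminary}\label{sp}

The only result we quote is the following part of the Perron--Frobenius Theorem.

\begin{lem}[{\cite[Chapter~8]{hj}}]\label{lem_pf}
The largest eigenvalue of a nonnegative symmetric matrix has a nonnegative eigenvector. If the matrix is irreducible, this eigenvector is positive.
\end{lem}

Throughout, $G$ is a bipartite graph with $e$ edges and with parts $U$ and $V$ of orders $p$ and $q$. The degree of a vertex $v$ is $d(v)$. A \emph{missing edge} is a nonadjacent pair $uv$ with $u\in U$ and $v\in V$, and $\overline{E}$ is the set of missing edges. A vertex is \emph{full} if it lies on no missing edge.

For $u,w\in U$, let $n_{uw}$ be the number of common neighbors of $u$ and $w$, so that $n_{uu}=d(u)$. If $B$ is the $U\times V$ block of $A$, then $BB^T=(n_{uw})$. Since $A^2$ has diagonal blocks $BB^T$ and $B^TB$, which have the same nonzero eigenvalues, $\rho(G)^2$ is the largest eigenvalue of $(n_{uw})$.

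\section{A sharp upper bound of $\rho(G)$}\label{s_bound}

We state the bound as a quadratic inequality for $\rho(G)^2$.

\begin{thm}\label{thm_key}
Let $\lambda=\rho(G)^2$, and suppose that $V$ has exactly $m\geq1$ full vertices and no isolated vertex. Then $\lambda\geq pm$ and
\begin{equation}\label{eq_key}
\lambda(e-\lambda)\geq m\sum_{uv\in\overline{E}}d(v).
\end{equation}
Equality holds in \eqref{eq_key} if and only if every non-full vertex of $U$ has degree $m$.
\end{thm}

\begin{proof}
Let $x$ be a nonnegative eigenvector of $(n_{uw})$ for $\lambda$, scaled so that $\sum_{u\in U}x_u=1$. A full vertex of $V$ is a common neighbor of any $u,w\in U$. Hence
\begin{equation}\label{eq_low}
\lambda x_u=\sum_{w\in U}n_{uw}x_w\geq m\qquad(u\in U),
\end{equation}
and summing over $u$ gives $\lambda\geq pm$. Counting the walks of length two from $u$, we get
$$\sum_{w\in U}n_{uw}=\sum_{v:\,v\sim u}d(v)=e-\sum_{v:\,uv\in\overline{E}}d(v).$$
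Multiply by $x_u$ and sum over $u$. The left side becomes $\sum_w\lambda x_w=\lambda$, so
\begin{equation}\label{eq_id}
e-\lambda=\sum_{uv\in\overline{E}}d(v)\,x_u.
\end{equation}
Multiplying \eqref{eq_id} by $\lambda$ and applying \eqref{eq_low} gives \eqref{eq_key}.

As every $d(v)$ is positive, equality holds if and only if $\lambda x_u=m$ for every non-full $u\in U$. By \eqref{eq_low} the vector $x$ is positive, and $m\leq n_{uw}\leq n_{uu}=d(u)$ for all $w$. Thus $\lambda x_u=m$ if and only if $d(u)=m$.
\end{proof}

\begin{rem}
Averaging row-sums against a Perron vector, as in \eqref{eq_id}, is a standard device; see Ellingham and Zha \cite{ez}, and Cheng and Weng \cite{cw} for a general framework. Bounds of the shape $\rho(G)^2\leq(e+\sqrt{e^2-4\omega})/2$, which is the shape that \eqref{eq_key} yields, were obtained for chain graphs in \cite[Section~4]{bfp} from compound matrices, and in \cite[Section~3]{cfw} from the bounds of \cite{lw}. The point of Theorem~\ref{thm_key} is to pair \eqref{eq_id} with \eqref{eq_low}. This gives an explicit $\omega$ with no reduction to chain graphs.
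\end{rem}

\section{Proof of Conjecture~\ref{conj}}\label{s_conj}

\begin{thm}\label{thm_main}
Let $0<k<p\leq q$ and $e=pq-k$. Then every $G\in\mathcal{K}(p,q,e)$ satisfies
$$\rho(G)\leq\rho\bigl(K_{p,q}^{\{e\}}\bigr)=\sqrt{\frac{e+\sqrt{e^2-4k(q-1)(p-k)}}{2}},$$
with equality if and only if $G$ is isomorphic to $K_{p,q}^{\{e\}}$.
\end{thm}

\begin{proof}
Let $\lambda=\rho(G)^2$, and let $b$ be the number of non-full vertices in $V$. Then $1\leq b\leq k$, and $V$ has $m=q-b\geq1$ full vertices. Each of the $b$ non-full vertices lies on at least one of the $k$ missing edges, so none lies on more than $k-b+1$. Hence $d(v)\geq p-k+b-1\geq 1$ for all $v\in V$, and Theorem~\ref{thm_key} gives
\begin{align}
\lambda(e-\lambda)&\geq k(q-b)(p-k+b-1)\nonumber\\
&=k(q-1)(p-k)+k(b-1)\bigl((q-p)+(k-b)\bigr)\nonumber\\
&\geq k(q-1)(p-k).\label{eq_main}
\end{align}

In $K_{p,q}^{\{e\}}$ we have $b=1$, the non-full vertex of $V$ has degree $p-k$, and the non-full vertices of $U$ have degree $q-1=m$. So by Theorem~\ref{thm_key}, the number $\lambda_0=\rho(K_{p,q}^{\{e\}})^2$ satisfies
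$$\lambda_0(e-\lambda_0)=k(q-1)(p-k)\qquad\text{and}\qquad\lambda_0\geq p(q-1)>e/2.$$
Thus $\lambda_0$ is the larger root of $z(e-z)=k(q-1)(p-k)$, which is the stated formula. By \eqref{eq_main}, $\lambda$ lies between the two roots. Therefore $\lambda\leq\lambda_0$, and Conjecture~\ref{conj} is proved.

Suppose $\lambda=\lambda_0$. Then equality holds throughout \eqref{eq_main}, so either $b=1$, or $b=k$ and $p=q$. In the first case $G$ is $K_{p,q}^{\{e\}}$. In the second case, a non-full vertex of $U$ has degree $q-k$ by Theorem~\ref{thm_key}, so it lies on all $k$ missing edges. Exchanging the two parts then turns $G$ into $K_{p,q}^{\{e\}}$.
\end{proof}

\section{The degree sequence bounds}\label{s_deg}

The bounds of \cite{lw} are of interest apart from Conjecture~\ref{conj}. They too can be obtained by summing the entries of a Perron vector. In this section $p$ and $q$ are arbitrary positive integers.

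\begin{defn}
A bipartite graph $H$ is \emph{biregular} if the degree is constant on each part. The graph $K_{s',t'}+H$ arises from $H$ by adding $s'$ vertices to the first part and $t'$ vertices to the second, and making all the new vertices full.
\end{defn}

\begin{thm}[{\cite[Theorem~3.3]{lw}}]\label{thm_deg}
Let $d_1\geq\cdots\geq d_p$ and $d'_1\geq\cdots\geq d'_q$ be the degrees in $U$ and in $V$. For $1\leq s\leq p$ and $1\leq t\leq q$, put
$$\alpha=\sum_{i<s}(d_i-d_s),\qquad\beta=\sum_{j<t}(d'_j-d'_t),\qquad X=d_sd'_t+\alpha+\beta.$$
Then
$$\rho(G)\leq\phi:=\sqrt{\frac{X+\sqrt{X^2-4\alpha\beta}}{2}}.$$
For connected $G$, equality holds if and only if $G=K_{s',t'}+H$ with $0\leq s'<s$, $0\leq t'<t$ and $H$ biregular with parts of orders $p-s'$ and $q-t'$.
\end{thm}

\begin{proof}
The number $\phi^2$ is the larger root of $f(z)=(z-\alpha)(z-\beta)-d_sd'_tz$. Since $f(\alpha)\leq0$ and $f(\beta)\leq0$, both $\alpha$ and $\beta$ lie in the closed interval between the roots.

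We may assume $\rho=\rho(G)>0$. Let $y$ be a nonnegative eigenvector of $A$ for $\rho$, and let $S$ and $T$ be the sums of its entries over $U$ and over $V$. Both are positive, because $\rho>0$. The eigenvalue equations give $\rho T=\sum_{u\in U}d(u)y_u$, and $\rho y_u\leq T$ for $u\in U$. Dropping the terms with $d(u)\leq d_s$, we find
\begin{equation}\label{eq_sum}
\rho^2T-\rho d_sS=\sum_{u\in U}\bigl(d(u)-d_s\bigr)\rho y_u\leq\alpha T.
\end{equation}
This and the same inequality for $V$ read
\begin{equation}\label{eq_pair}
(\rho^2-\alpha)T\leq\rho d_sS,\qquad(\rho^2-\beta)S\leq\rho d'_tT.
\end{equation}
If $\rho^2\leq\max(\alpha,\beta)$, then $\rho\leq\phi$. Otherwise we multiply the two inequalities to get $f(\rho^2)\leq0$, and again $\rho\leq\phi$.

Now let $G$ be connected, so that $y$ is positive and $d_sd'_t>0$. If $\rho=\phi$, then $\rho^2\geq\max(\alpha,\beta)$ and $(\rho^2-\alpha)(\rho^2-\beta)=d_sd'_t\rho^2>0$, which forces two equalities in \eqref{eq_pair}. Conversely, two equalities in \eqref{eq_pair} give $\rho^2>\max(\alpha,\beta)$ and $f(\rho^2)=0$, so $\rho=\phi$.

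As $y$ is positive, equality holds in \eqref{eq_sum} exactly when no vertex of $U$ has degree below $d_s$ and those of degree above $d_s$ are full. Hence $\rho=\phi$ if and only if
\begin{equation}\label{eq_cond}
d_i\in\{d_s,q\}\ \text{ for all }i,\qquad d'_j\in\{d'_t,p\}\ \text{ for all }j.
\end{equation}
Every graph $K_{s',t'}+H$ as in the statement satisfies \eqref{eq_cond}. Conversely, assume \eqref{eq_cond}. Delete the $s'<s$ vertices of $U$ of degree above $d_s$ and the $t'<t$ vertices of $V$ of degree above $d'_t$. These vertices are full, so a biregular graph $H$ remains, and $G=K_{s',t'}+H$.
\end{proof}

\section{Concluding Remark}\label{s_end}

In the proof of Theorem~\ref{thm_main}, the hypothesis $k<p\leq q$ serves two purposes. It ensures that $V$ has a full vertex and no isolated one, and it makes the surplus term $k(b-1)(q-p+k-b)$ in \eqref{eq_main} nonnegative. For larger $k$ there may be no full vertex, and then \eqref{eq_id} gives only the known bound $\rho(G)\leq\sqrt{e}$ of \cite{bfp}. To apply the method to the more general conjecture at the end of \cite{lw}, which we do not address here, one would need a substitute for \eqref{eq_low}.

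\end{document}
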